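\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\def\p{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Sharp isoembolic inequalities in Finsler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Berger's sharp lower bound for volume in terms of the injectivity radius to all reversible Finsler surfaces and, using the symmetrised injectivity radius, to Randers metrics in all dimensions. The constant is the Riemannian one. On a surface the bound comes from a packing of the unit disc cotangent bundle by two symplectic balls, and the extremal metrics are exactly the wiedersehen metrics. For Randers metrics we prove a stronger inequality, in which every geodesic contributes its own injectivity radius. In dimension three and higher its extremals are the Katok metrics, up to exact one--forms.
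\end{abstract}

\maketitle

\section{Introduction}
A Finsler metric on a closed connected manifold $M$ of dimension $n\geq2$ is a family $F$ of norms on the tangent spaces, smooth and strongly convex away from the zero section. It is reversible if $F(-v)=F(v)$. It determines a possibly asymmetric distance $d$, a cut locus $\mbox{Cut}(x)$ for each point, and the Holmes--Thompson volume. Following Rademacher \cite{Rad} we set
\be
\label{iota}
\iota=\inf\Big\{\frac{d(x,y)+d(y,x)}{2}\;:\;x\in M,\ y\in\mbox{Cut}(x)\Big\}.
\ee
For reversible metrics this is the usual injectivity radius. Like the volume, it does not change when an exact one--form is added to $F$.

Berger \cite{Berger}, using his work with Kazdan \cite{BK}, proved that Riemannian metrics satisfy the {\em isoembolic inequality}
\be
\label{berger}
\vol(M)\geq \Big(\frac{\iota}{\pi}\Big)^n\vol(S^n),
\ee
where $S^n$ is the unit sphere, with equality only for round spheres. See \cite{CK} for a survey. His conjectured local versions, for balls of radius $\iota/2$ and $\iota$, have recently been proved \cite{BVC}. Does (\ref{berger}) survive when the metric is only Finsler?

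Zhao and Shen \cite{ZS} adapted the Berger--Kazdan argument to this setting, with constants which depend on the Finsler metric. There is also a reason to expect a smaller constant. Cossarini and Sabourau \cite{CS} showed that the sharp lower bound for the area of a reversible Finsler disc of radius $r$ with minimising geodesics is $6r^2/\pi$, rather than the area $8r^2/\pi$ of a hemisphere. Applied to two disjoint discs of radius $\iota/2$, their theorem gives $\vol(M)\geq 3\iota^2/\pi$, whereas (\ref{berger}) asks for $4\iota^2/\pi$.

We shall prove that (\ref{berger}) nevertheless holds for two classes of metrics.
\begin{itemize}
\item {\em Reversible metrics on surfaces.} Every ball of radius $\iota$ already has area at least $4\iota^2/\pi$. Equality in (\ref{berger}) holds exactly for the wiedersehen metrics, which form an infinite--dimensional family (Theorem \ref{theo_surf}).
\item {\em Randers metrics in any dimension.} These have the form $F=\alpha+\beta$, where $\alpha$ is a Riemannian norm and $\beta$ is a one--form of norm less than one. Equality in (\ref{berger}) holds exactly when $\alpha$ is round and $\beta$ is exact (Theorem \ref{theo_randers}).
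\end{itemize}
We do not settle the question for general Finsler metrics. The remaining cases are listed in section \ref{sec_end}.

Section \ref{sec_fin} fixes the conventions, and section \ref{sec_surf} treats surfaces. In section \ref{sec_light} we regard Randers geodesics as light rays of a stationary space--time. In section \ref{sec_vol} we use this to prove a refinement of (\ref{berger}), and in section \ref{sec_ext} we show that for $n\geq3$ equality in the refinement characterises the Katok metrics. The closest rigidity result for magnetic geodesics known to us is the theorem of Paternain and Woolgar \cite{PW} on magnetic hemispheres. Section \ref{sec_ex} contains examples.

\section{Finsler metrics and their volumes}
\label{sec_fin}
Let $H$ be the dual norm on $T^*M$, and let $\lambda$ be the tautological one--form. For $U\subset M$ put $D^*U=\{H<1\}\cap T^*U$. The Holmes--Thompson volume is
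\[
\vol(U)=\frac{1}{\omega_n}\int_{D^*U}\frac{|(d\lambda)^n|}{n!},
\]
where $\omega_n$ is the volume of the Euclidean unit ball. For a Randers metric the dual unit balls are translates of those of $\alpha$, so this is the Riemannian volume of $\alpha$.

We shall use the following standard properties of complete Finsler manifolds \cite[Chapters 7 and 8]{BCS}. The cut time $c(v)$ is a continuous function of the unit vector $v$, and does not exceed the first conjugate time. The map $(v,t)\mapsto\exp_x(tv)$ is a diffeomorphism from $\{0<t<c(v)\}$ onto the complement of $\{x\}\cup\mbox{Cut}(x)$, and $\mbox{Cut}(x)$ has measure zero.

A reversible metric is called {\em wiedersehen} if, for every $x$, all unit speed geodesics from $x$ meet at one point $a(x)$ at time $\iota$.

A {\em Katok metric} \cite{Katok,BRS} is defined by a round sphere of any radius and a Killing vector $W$ with $|W|<1$. It is the positive solution $F_0$ of
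\be
\label{katok}
|v-F_0(v)W|=F_0(v),
\ee
and it is a Randers metric.

\section{Reversible surfaces}
\label{sec_surf}
In this section $F$ is reversible. The injectivity radius enters through one elementary observation.

\begin{lemma}
\label{digon}
Two different geodesic segments from $x$ to $y$, one of which may be constant, have total length at least $2\iota$. If neither is constant and the total length is $2\iota$, then either both have length $\iota$ or they are tangent at $y$.
\end{lemma}
\begin{proof}
Let the lengths be $L\geq\delta$. As $\exp_x$ is injective on the open ball of radius $\iota$, we have $L\geq\iota$. The point $z$ reached at time $\iota$ on the longer segment satisfies $d(x,z)=\iota$. Follow the shorter segment from $x$ to $y$, and then the longer one backwards to $z$. This path has length $\delta+L-\iota$, so $\delta+L\geq2\iota$. In the case of equality the path is minimising. If moreover $L>\iota$ and $\delta>0$, it therefore has no corner at $y$.
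\end{proof}

We shall describe covectors by the place and time at which their geodesics cross a fixed geodesic. These are the classical coordinates of Birkhoff and Santal\'o. For $r>0$ consider the domain
\[
\Delta_r=\{(s,t,P,E)\in\R^4\;:\;|s|+|t|<r,\quad |P|<E<1\}
\]
with the symplectic form $dP\wedge ds+dE\wedge dt$. Its volume is $2r^2$.

\begin{theo}
\label{theo_surf}
Let $(M,F)$ be a closed reversible Finsler surface, let $p\in M$ and $0<r\leq\iota$. Then $D^*B(p,r)$ contains two disjoint symplectic images of $\Delta_r$. Consequently
\[
\vol B(p,r)\geq\frac{4r^2}{\pi},\qquad \vol(M)\geq\frac{4\iota^2}{\pi}.
\]
Equality holds in the second inequality if and only if $F$ is wiedersehen.
\end{theo}
\begin{proof}
Let $\gamma:\R\rightarrow M$ be a unit speed geodesic with $\gamma(0)=p$. It is injective on $(-\iota,\iota)$. Choose a coorientation of this arc. If $|P|<E$, the line $\{\xi(\dot\gamma(s))=P\}$ in $T^*_{\gamma(s)}M$ crosses the convex curve $\{H=E\}$ transversally at two covectors $\xi_\pm(s,P,E)$. Their geodesics cross $\gamma$ transversally, one towards each side. Let $\phi_t$ be the Hamiltonian flow of $H$, which projects to unit speed geodesics, and define
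\[
\Psi_\pm(s,t,P,E)=\phi_t\big(\xi_\pm(s,P,E)\big)\quad\mbox{on }\Delta_r.
\]
The base point of this covector lies within distance $|s|+|t|<r$ of $p$. By homogeneity $\phi_t$ preserves $\lambda$, and $\lambda$ takes the value $H$ on the generator of the flow. Hence
\[
\Psi_\pm^*\lambda=P\,ds+E\,dt,
\]
and $\Psi_\pm$ are symplectic local diffeomorphisms.

Suppose that $\phi_t(\xi)=\phi_{t'}(\xi')$, where $\xi,\xi'$ are covectors of the above kind at $\gamma(s),\gamma(s')$, and both parameter values lie in $\Delta_r$. If $t=t'$ then $\xi=\xi'$, and the parameters and signs agree. If $t>t'$ then the geodesic of $\xi$ joins $\gamma(s)$ to $\gamma(s')$ in time $t-t'$, and it differs from the segment of $\gamma$ between these points. This contradicts Lemma \ref{digon}, because
\[
|t-t'|+|s-s'|\leq |s|+|t|+|s'|+|t'|<2\iota.
\]
Thus $\Psi_\pm$ are embeddings with disjoint images, and both inequalities follow.

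\vskip5pt
Now assume $\vol(M)=4\iota^2/\pi$. Given $x\in M$, choose $\gamma$ so that $x=\gamma(\iota/2)$, and take $p=\gamma(0)$, $r=\iota$. The two images have full measure in $D^*M$, so their union is dense. By compactness every unit covector has the form $\phi_{t'}(\xi')$, with $\xi'$ based at $\gamma(s')$ and $|s'|+|t'|\leq\iota$.

Let $\xi$ be a unit covector at $x$ whose geodesic $\eta$ is not a reparametrisation of $\gamma$. This excludes only countably many $\xi$. Write $\phi_{\iota/2+\varepsilon}(\xi)$ in the above form, where $\varepsilon>0$, and put
\[
L=\iota/2+\varepsilon-t',\qquad \delta=|\iota/2-s'|,\qquad\mbox{so that}\quad\eta(L)=\gamma(s').
\]
If $L=0$ then $s'=\iota/2$ and $t'>\iota/2$, which is excluded. If $L<0$ then $|L|+\delta\leq t'+|s'|-\varepsilon<\iota$, against Lemma \ref{digon}. Therefore $L>0$ and
\[
2\iota\leq L+\delta\leq2\iota+\varepsilon.
\]
Let $\varepsilon\rightarrow0$ along a sequence for which $(s',t')$ converges. In the limit $L+\delta=2\iota$. Both terms are at most $3\iota/2$, so both are positive. Since $\eta$ is nowhere tangent to $\gamma$, Lemma \ref{digon} gives $L=\delta=\iota$, that is $\eta(\iota)=\gamma(-\iota/2)$. By continuity this holds for all geodesics from $x$, so $F$ is wiedersehen.

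\vskip5pt
Conversely, let $F$ be wiedersehen. Then $\gamma(s-\iota)=a(\gamma(s))=\gamma(s+\iota)$, so $\gamma$ is a simple closed geodesic of length $2\iota$. A geodesic which meets $\gamma$ does so again after every time $\iota$, in both directions. The set of unit covectors whose geodesics meet $\gamma$ is therefore closed. By transversality it is open in the complement of the two closed orbits tangent to $\gamma$. This complement is connected, so every geodesic meets $\gamma$.

Almost every geodesic thus crosses $\gamma$ transversally, at intervals $\iota$, alternately at points $\gamma(s)$ and $\gamma(s')$ with $0<|s|,|s'|<\iota$ and $|s|+|s'|=\iota$. The time intervals centred at these crossings, with half--lengths $\iota-|s|$ and $\iota-|s'|$, cover $\R$ except for their end points. Hence for $r=\iota$ the images of $\Psi_\pm$ have full measure, and equality holds.
\end{proof}

In the canonical coordinates $q_\pm=(t\pm s)/2$, $p_\pm=E\pm P$ the domain $\Delta_r$ becomes
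\[
\{|q_\pm|<r/2\}\times\{p_\pm>0,\ p_++p_-<2\}.
\]
Traynor \cite{Traynor} showed that this product of a square and a triangle contains a symplectic ball of every capacity less than $2r$. Therefore {\em the Gromov width of $D^*M$ is at least $2\iota$}. This is sharp, as the width for the unit sphere is $2\pi$ \cite{FR}.

\section{From Randers metrics to light rays}
\label{sec_light}
From now on $F=\alpha+\beta$ is a Randers metric and $SM$ is the unit tangent bundle of $\alpha$. For $v\in SM$ let $\gamma_v(s)$ be the $F$--geodesic with initial velocity $v$, parametrised by $\alpha$--arclength. These curves are the unit speed trajectories of the magnetic field $d\beta$:
\be
\label{lorentz}
\langle\nabla_{\dot\gamma}\dot\gamma,w\rangle=d\beta(w,\dot\gamma)\quad\mbox{for all } w.
\ee
Their flow $\psi_s$ on $SM$ preserves the Liouville probability measure $m$ of $\alpha$.

Consider the Lorentzian metric
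\be
\label{spacetime}
g=\alpha^2-(dt-\beta)^2\quad\mbox{on }\R\times M.
\ee
Future--pointing null curves satisfy $dt=F(\dot\gamma)\,ds$. By Fermat's principle the null geodesics among them are exactly the lifts of $F$--geodesics \cite{GHWW,CJS}. The vector $\p_t$ is a unit Killing vector, and $g(\p_t,k)=-\alpha(\dot\gamma)$ for the tangent $k$ of such a lift. Therefore $\alpha$--arclength is an affine parameter.

If $V\in k^\perp$ projects to $w\in TM$, then $g(V,V)=|w|^2-\langle w,\dot\gamma\rangle^2$. Taking the normal component of $w$ thus identifies the screen $k^\perp/k$ isometrically with $\dot\gamma^\perp$. In a parallel orthonormal frame of the screen, Jacobi fields orthogonal to $k$ satisfy
\be
\label{jacobi}
J''+Q(\psi_sv)J=0,
\ee
where $Q=R(\cdot,k)k$ is a {\em symmetric} matrix of size $N=n-1$. Its trace--free part is the Wilczynski invariant of the system (\ref{jacobi}).

Let $A_v(s,t)$ be the matrix solution of (\ref{jacobi}), in the variable $t$, with $A=0$ and $\p_tA=I$ at $t=s$. Put $j_v(u)=\det A_v(0,u)$, so that
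\be
\label{cocycle}
\det A_v(s,t)=j_{\psi_sv}(t-s).
\ee
The map $(v,u)\mapsto\gamma_v(u)$ on $S_xM\times\R_+$ takes $\p_u$ to a unit vector. The normal components of its other partial derivatives form the matrix $A_v(0,u)$, so its Jacobian is $j_v(u)$. Let $r(v)$ be the $\alpha$--length of $\gamma_v$ up to its cut point. Then $r$ is continuous, $j_v>0$ on $(0,r(v))$, and for every $x$
\be
\label{polar}
\vol(M)=\int_{S_xM}\int_0^{r(v)}j_v(u)\,du\,dv.
\ee

\section{The volume inequality}
\label{sec_vol}
Define the injectivity radius of an individual geodesic by
\[
\ell(v)=\inf_{s\in\R}r(\psi_sv).
\]
This function is positive, invariant under the flow and upper semicontinuous. The sets $Z_l=\{\ell\geq l\}$ are therefore compact and invariant.

The next lemma is a logarithmic form of the Berger--Kazdan inequality. The use of a determinant inequality for Jacobi tensors, Jensen's inequality and averaging over the flow all go back to \cite{BK,Berger}, and we claim no novelty for its Riemannian case. We prove it in the form which we need.

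\begin{lemma}
\label{mean}
Let $\nu$ be an invariant probability measure supported in $Z_l$, and let $\kappa=\pi/l$. Then
\be
\label{meanineq}
\int j_v(u)\,d\nu(v)\geq\Big(\frac{\sin\kappa u}{\kappa}\Big)^{N},\qquad 0<u<l.
\ee
If equality holds for all $u$, then $Q=\kappa^2I$ on the support of $\nu$.
\end{lemma}
\begin{proof}
Let $v\in Z_l$ and $0<t-s<l$, and let a prime denote $\p_t$. As $Q$ is symmetric, Wronskians of solutions to (\ref{jacobi}) are constant. In particular $U=A'A^{-1}$ is symmetric. The matrix $C=\p_sA$ is the solution with $C=-I$ and $C'=0$ at $t=s$, so $A^TC'-A'^TC=I$. Hence
\[
\p_sU=(C'-UC)A^{-1}=(A^T)^{-1}A^{-1}.
\]
Taking the trace and comparing arithmetic and geometric means gives
\be
\label{amgm}
\p_s\p_t\log\det A=\tr\,(A^TA)^{-1}\geq N(\det A)^{-2/N}.
\ee

The function
\[
h(u)=\frac1N\int\log j_v(u)\,d\nu(v)
\]
is smooth on $(0,l)$, since $Z_l$ is compact. By (\ref{cocycle}) and the invariance of $\nu$, the mean of $\log\det A_v(s,t)$ is $Nh(t-s)$. Integrating (\ref{amgm}) and using Jensen's inequality we find
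\be
\label{liouville}
-h''\geq\int j_v^{-2/N}d\nu\geq e^{-2h}.
\ee

For $b>\kappa$ compare $h$ with
\[
h_b(u)=\log\frac{\cos b(u-l/2)}{b}\quad\mbox{on}\quad I_b=\Big\{|u-l/2|<\frac{\pi}{2b}\Big\}.
\]
This function satisfies $-h_b''=e^{-2h_b}$. It tends to $-\infty$ at the ends of $I_b$, which lie inside $(0,l)$. For large $b$ we have $h>h_b$ on $I_b$. Suppose that this fails for some $b>\kappa$, and take the largest such $b$. Then $w=h-h_b$ is non--negative and has a zero in $I_b$. By (\ref{liouville}),
\[
w''\leq e^{-2h_b}-e^{-2h}\leq 2e^{-2h_b}w.
\]
At any zero of $w$ we also have $w'=0$, so Gronwall's inequality makes $w$ vanish nearby. Thus $w$ vanishes on all of $I_b$, which is impossible near its ends. Letting $b\rightarrow\kappa$ we obtain $e^{h}\geq\kappa^{-1}\sin\kappa u$. Since $\int j_v\,d\nu\geq e^{Nh}$, this proves (\ref{meanineq}).

If equality holds for all $u$, then $e^h=\kappa^{-1}\sin\kappa u$. So (\ref{liouville}) is an equality, and so is (\ref{amgm}) on the support of $\nu$. There $j_v=e^{Nh}$ and $A^TA$ is scalar, which means
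\[
A_v(0,u)^TA_v(0,u)=\kappa^{-2}\sin^2(\kappa u)\,I.
\]
The left hand side is $u^2I-\frac13u^4Q(v)+O(u^5)$, and therefore $Q(v)=\kappa^2I$.
\end{proof}

Averaging (\ref{polar}) over $x$ and using $r\geq\ell$ gives
\be
\label{chain}
\vol(M)\geq\vol(S^{n-1})\int_{SM}\int_0^{\ell(v)}j_v(u)\,du\,dm(v).
\ee
Decompose $m$ into ergodic measures $\nu$. For each of them $\ell$ is almost everywhere equal to a constant $l$, and the support lies in the closed set $Z_l$. We may therefore apply Lemma \ref{mean}, and
\[
\vol(S^{n-1})\int_0^l\Big(\frac{\sin\kappa u}{\kappa}\Big)^{N}du=\Big(\frac l\pi\Big)^n\vol(S^n).
\]
If there is no loss in these steps, then $r=\ell$ and $Q=(\pi/r)^2I$ almost everywhere. As $r$ and $Q$ are continuous, $r$ is then invariant and the formula for $Q$ holds everywhere. We have established

\begin{theo}
\label{theo_mean}
Every Randers metric on a closed manifold satisfies
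\be
\label{main}
\vol(M)\geq\vol(S^n)\int_{SM}\Big(\frac{\ell}{\pi}\Big)^ndm.
\ee
If equality holds, then $r$ is constant along the flow and $Q=(\pi/r)^2I$.
\end{theo}

\begin{theo}
\label{theo_randers}
Every Randers metric on a closed manifold satisfies the isoembolic inequality {\em(\ref{berger})}. Equality holds if and only if $(M,\alpha)$ is a round sphere and $\beta$ is exact.
\end{theo}
\begin{proof}
Let $\gamma_v$ run from $x$ to its cut point $y$. In the sum of the $F$--lengths of this segment and its reverse the integrals of $\beta$ cancel. Hence
\be
\label{reverse}
2\iota\leq d(x,y)+d(y,x)\leq2r(v).
\ee
Thus $\ell\geq\iota$, and (\ref{berger}) follows from (\ref{main}).

If equality holds in (\ref{berger}), it also holds in (\ref{main}), and $r=\ell=\iota$ everywhere. By (\ref{reverse}) each reversed segment is minimising, so it is a geodesic. A curve and its reverse can both satisfy (\ref{lorentz}) only if $d\beta(\cdot,\dot\gamma)=0$, and therefore $d\beta=0$. The metric (\ref{spacetime}) is now locally a product, and $Q$ is the Jacobi operator of $\alpha$. So $\alpha$ has constant curvature $(\pi/\iota)^2$. Its volume is that of the sphere of this curvature, so $M$ is that sphere and $\beta$ is exact. The converse holds because an exact form changes neither side of (\ref{berger}).
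\end{proof}

\section{Extremal metrics}
\label{sec_ext}
We shall now find the metrics which give equality in (\ref{main}). The relation between Katok metrics and conformally flat space--times which appears below was observed in \cite{GHWW}.

\subsection{The flat model}
Let $(\cdot,\cdot)$ be the scalar product of signature $(n+1,2)$ on $\R^{n+3}$. The space of null half--lines is $S^1\times S^n$, with the conformal structure of the Einstein cylinder. An element $K\in\mathfrak{so}(n+1,2)$ defines a conformal Killing vector, which is timelike where the quadratic form $B(X)=(KX,KX)$ is negative. The metric in which this vector has unit length is the one induced on
\[
\Sigma_K=\{X\;:\;(X,X)=0,\quad B(X)=-1\}.
\]

\begin{lemma}
\label{model}
The null geodesics of $\Sigma_K$ are the components of its intersections with totally null planes $\Pi$. Along each of them $Q=qI$ with $q$ constant, and $X''=-qX$. Moreover $q>0$ if and only if $B$ is negative definite on $\Pi$.
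\end{lemma}
\begin{proof}
A point of $\Sigma_K$ and a null tangent vector span a totally null plane $\Pi$. Choose an area form on $\Pi$. The Hamiltonian flow of $B|_\Pi$ is linear with a trace--free generator, and it parametrises the conic $\{B=-1\}$. Thus $X''=-qX$, where the constant $q$ is the determinant of the generator. It is positive exactly when $B|_\Pi$ is definite. As $X$ is normal to $\Sigma_K$, the curve is an affinely parametrised null geodesic.

Its screen is $\Pi^\perp/\Pi$, and constant sections of this space are parallel. Any linear map $S:\Pi\rightarrow\Pi^\perp$ extends to an element of $\mathfrak{so}(n+1,2)$, and so moves $\Pi$ through totally null planes. The resulting Jacobi field on the screen is $J=SX$ modulo $\Pi$, and it satisfies $J''=-qJ$. These fields span the screen at each point, so $Q=qI$.
\end{proof}

Now write the Einstein cylinder as $-d\tau^2+|dx|^2$, where $x$ lies on a round sphere of any radius, and let $K=\p_\tau-W$ with $W$ Killing and $|W|<1$. In coordinates $(\tau,y)$ in which $K=\p_\tau$ the metric is
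\be
\label{cylinder}
-d\tau^2+|dy-Wd\tau|^2.
\ee
By (\ref{katok}) its future null cones are given by $d\tau=F_0(dy)$. So the space--time (\ref{spacetime}) of the Katok metric $F_0$ is the universal cover of $\Sigma_K$. Adding an exact form to $F_0$ only changes the time coordinate by a function of $y$.

\subsection{Characterisation of the Katok metrics}
\begin{theo}
\label{theo_katok}
Let $n\geq3$. Equality holds in {\em(\ref{main})} if and only if $F$ is, up to a diffeomorphism, the sum of a Katok metric and an exact one--form.
\end{theo}
\begin{proof}
For a Katok metric $B$ is negative on the whole null cone, so $q>0$ on each light ray. The distance from $x$ to $y$ is the first time at which the causal future of $(0,x)$ meets the orbit of $K$ over $y$. A light ray of the Einstein cylinder stays on the boundary of this future exactly until it reaches the antipode. This happens when $X$ first becomes $-X$, at affine parameter $\pi/\sqrt q$. Hence $r=\ell=\pi/\sqrt q$ and $j_v(u)=(q^{-1/2}\sin\sqrt q\,u)^N$, and (\ref{polar}) gives equality in (\ref{main}). An exact form changes neither side.

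Conversely assume equality. By Theorem \ref{theo_mean}, $Q=qI$, where $q=(\pi/r)^2$ is positive and constant along the flow. We proceed in four steps.
\begin{enumerate}
\item {\em $M$ is simply connected.} The function $j_v$ vanishes at $r(v)$, so on the universal cover $\widetilde M$ cut points occur no later than $r(v)$. Formula (\ref{polar}) for $\widetilde M$ gives $\vol(\widetilde M)\leq\vol(M)$.

\item {\em The metric $g$ is conformally flat.} The trace--free part of $Q$ is the action of the Weyl tensor ${\mathcal W}$ on the screen. Thus ${\mathcal W}(V,k,k,V)=0$ for all null $k$ and all $V\perp k$. An algebraic curvature tensor which vanishes on all degenerate planes has constant curvature \cite[Proposition 8.28]{ONeill}. Being trace--free, ${\mathcal W}$ vanishes, and the dimension $n+1$ is at least four.

The space--time is simply connected, so it has a conformal developing map to $S^1\times S^n$. By Liouville's theorem this map takes $\p_t$ to an element $K\in\mathfrak{so}(n+1,2)$. Since $g(\p_t,\p_t)=-1$, we obtain an equivariant local isometry $\R\times M\rightarrow\Sigma_K$.

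\item {\em $B$ is negative on the whole null cone.} Let $X$ be in the image, and let $\Pi$ be a totally null plane containing $X$. As $q>0$, Lemma \ref{model} shows that $B|_\Pi$ is negative definite. The null geodesics of $g$ are complete, so the image contains the whole ellipse $\Pi\cap\Sigma_K$.

Now let $X'\neq0$ be any null vector. In signature $(n+1,2)$ there is a non--zero null vector $Z$ orthogonal to both $X$ and $X'$. It lies in a totally null plane with $X$, so a multiple of $Z$ is in the image. It also lies in a totally null plane with $X'$, so $B(X')<0$.

\item {\em The space--time is the Einstein cylinder.} Finsler's lemma \cite{Finsler} states that if one quadratic form is negative on the non--zero null vectors of another, then adding a suitable multiple of the second to the first gives a negative definite form. The flow of $K$ preserves both $B$ and the scalar product, so it preserves a definite form. Therefore $K$ is conjugate to an element of $\mathfrak{so}(2)\oplus\mathfrak{so}(n+1)$. It is everywhere timelike, so for a suitable radius and time orientation $K=\p_\tau-W$ with $|W|<1$.

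Lift the developing map to $\R\times S^n$, and use the coordinates of (\ref{cylinder}). By equivariance the map has the form
\[
\tau=t+f(x),\qquad y=\Phi(x).
\]
Here $\Phi:M\rightarrow S^n$ is a local diffeomorphism of closed connected manifolds, and so a diffeomorphism. Comparing the future null cones gives $\Phi^*F_0=F+df$. \qedhere
\end{enumerate}
\end{proof}

\section{Examples}
\label{sec_ex}
{\bf Example 1.} Choose a smooth positive measure on the space of great circles in $S^2$. Define the length of a curve by integrating the number of its intersections with a great circle. This construction of Busemann gives a reversible Finsler metric whose geodesics are the great circles \cite{AP}. All half circles are minimising and have the same length, so the metric is wiedersehen. The extremals in Theorem \ref{theo_surf} therefore depend on an arbitrary function of two variables.

For the Hausdorff measure the extremal is unique. By the Blaschke--Santal\'o inequality the Hausdorff area of a reversible surface is at least its Holmes--Thompson area, with equality only for Riemannian metrics. So the Hausdorff area is also at least $4\iota^2/\pi$, and by Berger's theorem equality holds only for round spheres.

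\vskip8pt\noindent
{\bf Example 2.} Let $n$ be odd, and let $W$ be a Hopf vector field of constant length $\mu\in(0,1)$ on the unit sphere. For the corresponding Katok metric $|\beta|=\mu$ and
\[
\vol(M)=(1-\mu^2)^{-(n+1)/2}\vol(S^n).
\]
The function $\beta(v)$ is constant along the flow, and every cut point is at $F$--distance $\pi$. Thus $\ell=\pi/(1+\beta(v))$. The mean of $(1+\beta(v))^{-n}$ is the volume of the ellipsoid $\{\alpha+\beta\leq1\}$ divided by $\omega_n$, which is $(1-\mu^2)^{-(n+1)/2}$. This confirms equality in (\ref{main}). As $\ell$ is not constant, (\ref{berger}) is strict.

\section{Conclusions and outlook}
\label{sec_end}
Berger's inequality holds with its original constant for reversible Finsler surfaces and for Randers manifolds. On surfaces there are many extremals, and each has a disc cotangent bundle which can be filled, up to arbitrarily small volume, by two symplectic balls. For Randers metrics with $n\geq3$, the refinement (\ref{main}) singles out the Katok family without any assumption on curvature or symmetry.

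We have not proved (\ref{berger}) for reversible metrics with $n\geq3$, or for irreversible metrics which are not of Randers type. The obvious analogue of the bound for balls in Theorem \ref{theo_surf}, applied to a normed space, gives the lower bound $2^{n+1}/n!$ for the volume product of its unit ball. Any proof of it must therefore contain the Bourgain--Milman inequality. For Randers metrics we do not know whether $\iota$ can be replaced by the unsymmetrised radius $\inf d(x,\mbox{Cut}(x))$.

\vskip5pt
One may also ask whether, for $n\geq3$, a Randers metric in which every cut locus is a single point must be a Katok metric plus an exact form. By Theorem \ref{theo_katok} this is equivalent to equality in (\ref{main}) for such metrics.

\begin{thebibliography}{99}

\bibitem{AP} \'Alvarez Paiva, J. C. (2005) Symplectic geometry and Hilbert's fourth problem. J. Differential Geom. {\bf 69}, 353--378.

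\bibitem{BCS} Bao, D., Chern, S.-S. and Shen, Z. (2000) {\em An Introduction to Riemann--Finsler Geometry}. Springer.

\bibitem{BRS} Bao, D., Robles, C. and Shen, Z. (2004) Zermelo navigation on Riemannian manifolds. J. Differential Geom. {\bf 66}, 377--435.

\bibitem{Berger} Berger, M. (1980) Une borne inf\'erieure pour le volume d'une vari\'et\'e riemannienne en fonction du rayon d'injectivit\'e. Ann. Inst. Fourier {\bf 30}, 259--265.

\bibitem{BK} Berger, M. and Kazdan, J. L. (1980) A Sturm--Liouville inequality with applications to an isoperimetric inequality for volume in terms of injectivity radius, and to Wiedersehen manifolds. In {\em General Inequalities 2}, Birkh\"auser, 367--377.

\bibitem{BVC} {\em Berger's volume conjectures} (2026). arXiv:2612.35028.

\bibitem{CJS} Caponio, E., Javaloyes, M. A. and S\'anchez, M. (2011) On the interplay between Lorentzian causality and Finsler metrics of Randers type. Rev. Mat. Iberoam. {\bf 27}, 919--952.

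\bibitem{CS} Cossarini, M. and Sabourau, S. (2020) Minimal area of Finsler disks with minimizing geodesics. arXiv:2010.00701.

\bibitem{CK} Croke, C. B. and Katz, M. G. (2003) Universal volume bounds in Riemannian manifolds. arXiv:math/0302248.

\bibitem{FR} Ferreira, B. and Ramos, V. G. B. (2022) Symplectic embeddings into disk cotangent bundles. J. Fixed Point Theory Appl. {\bf 24}.

\bibitem{Finsler} Finsler, P. (1937) \"Uber das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen. Comment. Math. Helv. {\bf 9}, 188--192.

\bibitem{GHWW} Gibbons, G. W., Herdeiro, C. A. R., Warnick, C. M. and Werner, M. C. (2009) Stationary metrics and optical Zermelo--Randers--Finsler geometry. Phys. Rev. D {\bf 79}, 044022.

\bibitem{Katok} Katok, A. B. (1973) Ergodic perturbations of degenerate integrable Hamiltonian systems. Math. USSR Izv. {\bf 7}, 535--571.

\bibitem{ONeill} O'Neill, B. (1983) {\em Semi-Riemannian Geometry}. Academic Press.

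\bibitem{PW} Paternain, G. and Woolgar, E. (2026) Conformal boundary rigidity from null geodesic travel times. arXiv:2606.28689.

\bibitem{Rad} Rademacher, H.-B. (2004) A sphere theorem for non-reversible Finsler metrics. Math. Ann. {\bf 328}, 373--387.

\bibitem{Traynor} Traynor, L. (1995) Symplectic packing constructions. J. Differential Geom. {\bf 42}, 411--429.

\bibitem{ZS} Zhao, W. and Shen, Y. (2013) A universal volume comparison theorem for Finsler manifolds and related results. Canad. J. Math. {\bf 65}, 1401--1435.

\end{thebibliography}
\end{document}
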